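\documentclass[twocolumn,amssymb,aps]{revtex4-1}
\usepackage{amsmath,bm}
\newcommand{\Err}{\mathcal{E}}

\begin{document}
\title{Construction of uniformly robust Rydberg controlled-phase gates at nearly optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an arbitrary-phase controlled-phase gate (CPG) on one control and multiple target Rydberg atoms. Its coherent error tends to zero uniformly over fixed ranges of Rabi frequency, detuning and light shift, and over all interaction strengths above a threshold $V_0$. For two qubits, error $\epsilon$ is reached in a time $O[\ln(1/\epsilon)\ln\ln(1/\epsilon)/V_0]$, which we prove optimal up to the double logarithm. With Rydberg decay rate $\Gamma$, the total error is $\Gamma/V_0$ up to logarithmic factors. We also prove that, when the interaction is uncertain, every globally driven or single-transition gate on three-level atoms has an error at least of order $(\Gamma/V_0)^{2/3}$. The scheme therefore outperforms both families as $\Gamma/V_0\to0$.
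\end{abstract}
\maketitle

Neutral atoms are entangled through the Rydberg-Rydberg interaction (RRI), most often by letting one excited atom block the excitation of its neighbors~\cite{jaksch,rmp}. Neither the laser parameters nor the RRI strength $V$ are known exactly in an experiment. Shen \emph{et al.}~\cite{shen} used Lewis-Riesenfeld pulses to build a three-step, multi-target controlled-phase gate (CPG) and showed its robustness numerically. Their Rabi frequency must lie far below $V$ and far above the RRI between targets, and the latter still limits multi-target gates~\cite{zhou}. Later work produced fast globally driven gates~\cite{levine,jp}, echoed adiabatic gates~\cite{mitra}, and gates insensitive to intensity errors at first order~\cite{jtp,from}. First-order insensitivity to a static detuning is impossible if one qubit level is never driven~\cite{jtp}. It was recently achieved with global qubit flips by Bataille \emph{et al.}~\cite{bataille}, who also treat amplitude errors and light shifts, and by Jia \emph{et al.}~\cite{jia}, who point out that the phase error from a fluctuating $V$ does not cancel in their scheme. Optimized pulses reduce that error without removing it~\cite{cole}. Other remedies use further Rydberg levels~\cite{dark,shi}, control of the atomic motion~\cite{magro}, or perfect fast rotations of the interacting levels~\cite{jones}.

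In this letter, we treat all these static errors together, without expanding in any of them. An echo turns every unknown phase into a global phase, and an explicit pulse makes the remaining population errors exponentially small. The RRI need only be twice the Rabi frequency, and the targets may interact arbitrarily with each other. The resulting bounds are Eqs.~(\ref{time}) and (\ref{main}). We then prove two lower bounds, Eqs.~(\ref{lowT}) and (\ref{lowE}). The first shows that the gate time is nearly optimal. The second shows that no choice of pulses in the schemes of Refs.~\cite{shen,levine,jp,mitra,jtp,from,bataille,jia,cole} can reach the error scaling obtained here.

Take a control atom $c$ and a target atom $t$, each with qubit states $|0\rangle,|1\rangle$ and a Rydberg state $|r\rangle$, interacting through $V|rr\rangle\langle rr|$ ($\hbar=1$). As in Ref.~\cite{shen}, separately addressed lasers couple $|a\rangle=|0\rangle_c$ or $|1\rangle_t$ to $|r\rangle$:
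\begin{equation}\label{H}
H=\frac{w}{2}\big(e^{-i\varphi}|r\rangle\langle a|+\text{H.c.}\big)+\frac{d}{2}\big(|a\rangle\langle a|-|r\rangle\langle r|\big).
\end{equation}
During a pulse the laser phase $\varphi$ is constant, and an angle $\alpha$ sweeps from about $0$ to about $\pi$, with
\begin{equation}\label{wd}
w=\lambda\Omega_0\sin\alpha,\quad d=\mu\Omega_0\cos\alpha+\delta+\zeta\sin^2\alpha .
\end{equation}
Here $\lambda$ and $\mu$ are unknown scale factors, $\delta$ is an unknown detuning, and $\zeta$ is an unknown light shift. When the other atom is in $|r\rangle$, $d$ is replaced by $d-V$. Qubit flips are produced by the same pulse on $|0\rangle\leftrightarrow|1\rangle$, so they are imperfect too. Each transition of each atom has its own parameters, constant during the gate and lying anywhere in the window
\begin{gather}
|\lambda-1|\le0.3,\quad|\mu-1|\le0.3,\quad|\delta|+|\zeta|\le0.2\,\Omega_0,\nonumber\\
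|V|\ge V_0\equiv2\Omega_0 .\label{win}
\end{gather}
We also allow an arbitrary common shift of the two driven levels and arbitrary single-atom shifts of undriven levels. These shifts must be independent of $\varphi$ and must repeat whenever a step is repeated.

Decay adds $-i(\Gamma/2)|r\rangle\langle r|$ to each atom, so every decay event counts as an error. For a propagator $U$ and an ideal gate $G$, we use the worst-case error
\begin{equation}\label{err}
\Err=\sup_{\text{window}}\ \max_{\psi}\big(1-|\langle\psi|G^\dagger U|\psi\rangle|^2\big),
\end{equation}
where $\psi$ runs over the normalized states of the qubits.

A pulse should invert an unblocked atom and return a blocked atom to its initial level. Let $\eta$ be the largest modulus, over the window, of the amplitude for the wrong outcome. To design the pulse, put $b_\pm(\alpha)=d\pm iw$ and choose constants $L\ge g>0$ such that, with and without blockade,
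\begin{equation}\label{gL}
|b_\pm|\ge g\ \text{ on }[0,\pi],\quad |b_\pm'|\le L\ \text{ for }|\text{Im}\,\alpha|\le\tfrac12 .
\end{equation}
In the window~(\ref{win}), $|b_\pm|\ge(0.7-0.2)\Omega_0$ without blockade and $|b_\pm|\ge(2-1.5)\Omega_0$ with it. Also $|b'_\pm|\le(1.3e^{1/2}+0.2\cosh1)\Omega_0$. Thus $g=\Omega_0/2$ and $L=5\Omega_0/2$ suffice. For $N\ge1$ we select
\begin{gather}
\alpha(x)=\frac{\pi}{2}\big[1+\text{erf}(\sinh x)\big],\quad x=\frac{t}{\sigma}\in[-x_0,x_0],\nonumber\\
\sigma=8LN/g^2,\qquad \sinh^2x_0=3N .\label{pulse}
\end{gather}
With $\nu=L/g$, we claim that the failure amplitude and the duration $\tau=2\sigma x_0$ obey
\begin{equation}\label{eta}
\eta\le e^{6\nu-N},\qquad \tau=\frac{16L}{g^2}\,N\,\text{arsinh}\sqrt{3N}.
\end{equation}
The derivation follows the complex-time method of adiabatic theory~\cite{dykhne,joye}. The doubly exponential tails, an idea taken from numerical quadrature~\cite{mori}, allow the pulse to be cut off early.

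For $z=x+iy$ with $|y|\le1/4$,
\begin{align}
|\alpha'(z)|&\le\sqrt\pi\cosh x\;e^{\sin^2y-\sinh^2x\cos2y}\nonumber\\
&\le2\cosh x\;e^{-\frac78\sinh^2x}\le2e^{-\frac38\sinh^2x}.\label{ap}
\end{align}
In the strip $|y|\le y_0=1/(4\nu)$ this gives $|\alpha(z)-\alpha(x)|\le2y_0\le1/2$. By Eq.~(\ref{gL}), both ratios $b_\pm[\alpha(z)]/b_\pm[\alpha(x)]$ then lie in the disk of radius $1/2$ about $1$. Hence $b_\pm=Ee^{\pm i\theta}$ defines analytic functions $E(z)$ and $\theta(z)$, with $E\ge g$ and $\theta$ real on the real axis. The disk is convex in logarithmic coordinates, since $e^{p+ip'}$ belongs to it exactly when $e^p+\frac34e^{-p}\le2\cos p'$. It therefore contains the geometric mean $E(z)/E(x)$ of the two ratios. Throughout the strip we obtain
\begin{equation}\label{strip}
\text{Re}\,E\ge\frac g2,\qquad|\arg E|\le\frac\pi6,\qquad|\theta'|\le2\nu|\alpha'|.
\end{equation}

Let $Y,Z$ be Pauli matrices on $\{|a\rangle,|r\rangle\}$, and set $\varphi=0$, which does not affect $\eta$. Writing the state as $e^{-i\theta Y/2}\phi$ gives
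\begin{equation}\label{ad}
i\phi'=\tfrac12(u'Z-\theta'Y)\phi,\qquad u(z)=\sigma\int_0^zE\,dz .
\end{equation}
On each vertical line, $\text{Im}\,u$ increases from $0$ at $y=0$ to at least $\sigma gy_0/2=N$ at $y=y_0$. The curve $\text{Im}\,u=N$ is thus a graph inside the strip, with slope at most $\tan(\pi/6)$. By analyticity, the propagator of Eq.~(\ref{ad}) from $-x_0$ to $x_0$ equals $M_3M_2M_1$. Here $M_1$ goes vertically up to the curve, $M_2$ follows it, and $M_3$ comes vertically down. Along the curve $du$ is real, so only the $\theta'$ term changes norms:
\begin{equation}
\ln\|M_2\|\le\frac12\int|\theta'||dz|\le\frac{4\nu}{\sqrt3}\sqrt{\frac{8\pi}{7}}<4.4\nu .
\end{equation}
On either vertical side, $\beta=\frac12\int|\theta'||dz|\le e^{-N}/2$ by Eqs.~(\ref{ap}) and (\ref{strip}). Since $\text{Im}\,u$ is monotonic there, the Dyson series shows that $M_1$ and $M_3$ differ from their values at $\theta'=0$ by at most $e^{N/2}(e^\beta-1)\le e^{-N/2}$. For $Z|\pm\rangle=\pm|\pm\rangle$, both $M_1|-\rangle$ and $\langle+|M_3$ consequently have norm at most $2e^{-N/2}$, and
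\begin{equation}
|\langle+|M_3M_2M_1|-\rangle|\le4e^{4.4\nu-N}.
\end{equation}
The other off-diagonal element has the same modulus by unitarity.

At $\alpha=0$ and $\pi$ we have $w=0$, so $\theta$ is a multiple of $\pi$. The detuning has opposite signs at these two points without blockade, and equal signs with it. Adiabatic following therefore means inversion in the first situation and return in the second. At $\pm x_0$, $\theta$ misses its limits by at most $(\pi\nu/2)\,\text{erfc}\sqrt{3N}\le(\pi\nu/2)e^{-3N}$. Altogether $\eta\le(4e^{4.4\nu}+\pi\nu/2)e^{-N}\le e^{6\nu-N}$, which is Eq.~(\ref{eta}).

The numbers in Eq.~(\ref{win}) are only an example. Suitable $g$ and $L$ exist for every compact set of laser parameters on which $\lambda>0$, $|\delta|<\mu\Omega_0$ and $\mu\Omega_0+|\delta|<V_0$. In particular, the light shift may have any bounded size.

We now construct the two-qubit CPG $G=\text{diag}(1,1,1,e^{i\vartheta})$, with $|\vartheta|\le\pi$. To separate phases from populations, we \emph{round} the decay-free $2\times2$ propagator of each pulse. Its two wrong-outcome entries are set to zero, and the other two are rescaled to unit modulus with their phases kept. This changes it in norm by at most $[2-2\sqrt{1-\eta^2}]^{1/2}\le\sqrt2\eta$. We first follow the rounded evolution. Steps (i)--(iii) have the layout of Refs.~\cite{jaksch,shen}, and a phase jump between adiabatic passages is also used in Ref.~\cite{wu}.

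\emph{Step (i)}. One pulse acts on the control. The target is unexcited, so $|0\rangle_c$ goes to $|r\rangle_c$ and $|1\rangle_c$ stays in place, each with an unknown phase.

\emph{Step (ii)}. Two pulses act on the target, with laser phases $0$ and $\varphi$. The second propagator is the first conjugated by $e^{-i\varphi|r\rangle\langle r|}$, before and after rounding. The phase gained by $|0\rangle_t$ does not involve $\varphi$. For $|1\rangle_t$ there are two possibilities.

Type one: The control is in $|1\rangle_c$. The target follows $|1\rangle_t\to|r\rangle_t\to|1\rangle_t$ and gains $e^{i\varphi}$ times an unknown phase factor independent of $\varphi$.

Type two: The control is in $|r\rangle_c$. The target remains in $|1\rangle_t$. Its phase depends on $V$ and need not be small. It is independent of $\varphi$, because the conjugation leaves diagonal entries unchanged.

\emph{Step (iii)}. The pulse of step (i) is applied again, which returns $|r\rangle_c$ to $|0\rangle_c$. The three steps form a block
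\begin{equation}\label{block}
\mathcal B(\varphi)|kl\rangle_{ct}=e^{i\gamma(k,l)+i\varphi kl}|kl\rangle_{ct},\quad k,l\in\{0,1\},
\end{equation}
where $\gamma$ contains all the unknown parameters but not $\varphi$.

\emph{Step (iv)}. Three blocks with no phase jump are appended, separated by flips $S_t$ of the target qubit and $S_c$ of the control qubit. The whole sequence is
\begin{equation}\label{seq}
\tilde U=S_c\,\mathcal B(0)\,S_t\,\mathcal B(0)\,S_c\,\mathcal B(0)\,S_t\,\mathcal B(\vartheta).
\end{equation}
An input $(k,l)$ enters the blocks as $(k,l)$, $(k,\bar l)$, $(\bar k,\bar l)$, $(\bar k,l)$, with $\bar k=1-k$, and ends as $(k,l)$. Every input thus collects the sum of all four values of $\gamma$. No atom is excited during a flip, so the phase of a flip is a sum of single-atom terms. Each atom meets $S_t$ once in each qubit state, and likewise $S_c$, so these phases also add up to a constant. Hence
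\begin{equation}\label{exact}
\tilde U=e^{i\chi}G
\end{equation}
\emph{exactly} throughout the window, with $\chi$ a global phase. This pattern of flips comes from geometric gates in nuclear magnetic resonance~\cite{ekert}. There the surviving phase still depends on the coupling and the fields, whereas here it is the laser phase jump alone.

The construction extends to $n$ targets, with control-target strengths $|V_j|\ge V_0$ and unknown target-target strengths $V_{jj'}$ of any size. Divide the targets into $q$ groups such that $V_{jj'}=0$ within each group. Noninteracting targets have $q=1$, and $q=n$ is always allowed. In step (ii) the groups are served one after another, with phase jump $\varphi_j$ on target $j$, and $S_t$ flips all targets together. Two interacting targets are never excited together in the rounded evolution. The phase in Eq.~(\ref{block}) therefore becomes $\gamma_0(k)+\sum_j[\gamma_j(k,l_j)+\varphi_jkl_j]$. Each pair $(k,l_j)$ still visits all four values. Taking $\varphi_j=\vartheta_j$ in the first block gives Eq.~(\ref{exact}) for
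\begin{equation}
G|k\,l_1\cdots l_n\rangle=e^{ik\sum_j\vartheta_jl_j}|k\,l_1\cdots l_n\rangle ,
\end{equation}
which is the multi-qubit CPG of Ref.~\cite{shen}. The gate time is $T=(8q+12)\tau$.

To pass to the true evolution, let $U_p$ and $\tilde U_p$ be the true and rounded propagators in the $p$-th interval of length $\tau$. Since $\|U_p\|\le1$,
\begin{equation}
\|(U-\tilde U)\psi\|\le\sum_p\|(U_p-\tilde U_p)\tilde U_{p-1}\cdots\tilde U_1\psi\| .
\end{equation}
Only states of the rounded evolution appear on the right. On them, for fixed levels of the undriven atoms, $U_p$ factorizes over the driven atoms. Without decay, each driven atom therefore contributes at most $\sqrt2\eta$, and every atom receives ten pulses in all. Decay adds at most $\Gamma\tau/2$ for each atom that can be excited in the interval. That number is $1$ in a control pulse, $m+1$ in a pulse on $m$ targets, and $0$ in a flip. Summing gives
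\begin{equation}\label{dist}
\|U\psi-e^{i\chi}G\psi\|\le\mathcal D\equiv10\sqrt2(n+1)\eta+4(n+q+1)\Gamma\tau .
\end{equation}
Thus $\Err\le2\mathcal D$, and $\Err\le\mathcal D^2$ if $\Gamma=0$. Equation~(\ref{dist}) holds for any pulse shape, including that of Ref.~\cite{shen}.

For the pulse~(\ref{pulse}) and the window~(\ref{win}), we have $\eta\le e^{30-N}$ and $\tau=320N\,\text{arsinh}(\sqrt{3N})/V_0$. Without decay, $N=30+\ln[10\sqrt2(n+1)/\sqrt\epsilon]$ gives $\Err\le\epsilon$ with
\begin{equation}\label{time}
T=O\Big(\frac{q}{V_0}\ln\frac n\epsilon\,\ln\ln\frac n\epsilon\Big),\qquad\epsilon\to0 .
\end{equation}
With decay, $N=30+\ln(V_0/\Gamma)$ gives, for any $V_{jj'}$,
\begin{equation}\label{main}
\Err=O\Big(\frac{n\Gamma}{V_0}\ln\frac{V_0}{\Gamma}\,\ln\ln\frac{V_0}{\Gamma}\Big),\qquad\frac{\Gamma}{V_0}\to0 .
\end{equation}

We next compare the two-qubit CPG with what other schemes can achieve, under conditions that favor them. They may use arbitrarily strong, error-free single-atom Hamiltonians $H_c(t)$ and $H_t(t)$ on the three levels. They need only produce the CPG up to fixed single-qubit gates, which we absorb in $G$. The sole unknown is $V\in[V_0,V_1]$, and $\Err$ now refers to this window. Put
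\begin{equation}
\rho=1-V_0/V_1>0,\qquad s=\sin(|\vartheta|/4)>0 .
\end{equation}
The CPG maps $(|0\rangle+|1\rangle)^{\otimes2}/2$ to a state with Schmidt coefficients $\cos(\vartheta/4)$ and $s$. We may therefore fix a product input $\psi$ such that $G\psi$ is at distance at least $s$ from every product vector.

Both lower bounds come from continuing $V$ to complex values. The propagator $U(V)$ is entire, with $\|U(V)\|\le1$ for $\text{Im}\,V\le0$. Let $\psi_0(t)$ and $\psi_\kappa(t)$ evolve from $\psi$ with $V=0$ and $V=-i\kappa$, where $\kappa>0$. (A noninteracting companion state also appears in the exposure bound of Ref.~\cite{zhao}.) If $a_0$ and $a_\kappa$ are their $|rr\rangle$ amplitudes, then
\begin{equation}
\frac{d}{dt}\|\psi_\kappa-\psi_0\|^2\le-2\kappa\big(|a_\kappa|^2-\text{Re}\,a_0^*a_\kappa\big)\le\frac\kappa2|a_0|^2 .
\end{equation}
With $R=\int_0^T|a_0|^2dt$, it follows that
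\begin{equation}\label{close}
\|\psi_\kappa(T)-\psi_0(T)\|\le s/2\quad\text{if }\ \kappa R\le s^2/2 .
\end{equation}
Note that $\psi_0(T)$ is a product vector. For $\kappa\le V_0$, the weight of the window in the Poisson formula at $-i\kappa$ is
\begin{equation}\label{omega}
\omega=\frac1\pi\int_{V_0}^{V_1}\frac{\kappa\,dV}{V^2+\kappa^2}\ge\frac{\rho\kappa}{2\pi V_0}.
\end{equation}

\emph{Unrestricted case}. Let $\Gamma=0$. Since $R\le T$, we may take $\kappa=\min\{V_0,s^2/(2T)\}$. The component of $\psi_0(T)$ orthogonal to $G\psi$ has norm at least $s$. Let $\xi$ be the unit vector along it, and put $f(V)=\langle\xi|U(V)|\psi\rangle$. Then $|f|\le1$ in the lower half-plane, $|f|\le\sqrt\Err$ on the window, and $|f(-i\kappa)|\ge s/2$ by Eq.~(\ref{close}). Subharmonicity of $\ln|f|$, in the form of the two-constants theorem~\cite{ransford}, gives $s/2\le\Err^{\omega/2}$. For $\Err<(s/2)^{4\pi/\rho}$ this excludes $\kappa=V_0$, and Eq.~(\ref{omega}) yields
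\begin{equation}\label{lowT}
T\ge\frac{\rho s^2}{8\pi\ln(2/s)}\,\frac{\ln(1/\Err)}{V_0}.
\end{equation}
For $n=1$, Eq.~(\ref{time}) is thus optimal up to the double logarithm, although it also covers all the laser errors.

\emph{Single-transition case}. Suppose $\Gamma>0$ and each atom has a qubit level that is never coupled to its other levels, as in Refs.~\cite{jaksch,shen,levine,jp,jtp,from,cole}. Two properties follow.

(a) Some qubit input $\psi_*$ evolves independently of $V$. Here it is the product of the two uncoupled levels.

(b) An isolated atom, prepared in any qubit state, survives the pulses with probability at least $1-\Err$. Indeed, an atom behaves as isolated when its partner is in the uncoupled level, and Eq.~(\ref{err}) bounds the loss for that input.

By (b), $\|\psi_0(T)\|^2\ge1-2\Err$. The squared norm falls at a rate of at least $2\Gamma|a_0|^2$, so $R\le\Err/\Gamma$. We may then take $\kappa=\min\{V_0,s^2\Gamma/(2\Err)\}$ in Eq.~(\ref{close}).

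By (a), one choice of the global phase of $G$ makes $\langle\psi_*|G^\dagger U(V)|\psi_*\rangle$ nonnegative for all $V$. For $V$ in the window, the expectation values of $G^\dagger U(V)$ in qubit states form a convex set, by the Toeplitz-Hausdorff theorem. This set lies in the annulus $1-\Err\le|z|^2\le1$, whose longest segment has length $2\sqrt\Err$. It also contains a real point not smaller than $1-\sqrt\Err$. Therefore
\begin{equation}
h(V)=1-\langle\psi|G^\dagger U(V)|\psi\rangle
\end{equation}
obeys $|h|\le3\sqrt\Err$ on the window, while $\text{Re}\,h\ge0$ in the whole lower half-plane.

We now use a device familiar from the theory of conjugate harmonic functions~\cite{garnett}. The function $3\sqrt\Err/(3\sqrt\Err+h)$ is bounded and analytic in the half-plane. Its real part is nonnegative there and at least $1/2$ on the window. By the Poisson formula, its real part at $-i\kappa$ is at least $\omega/2$, so
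\begin{equation}\label{weak}
|h(-i\kappa)|\le6\sqrt\Err/\omega .
\end{equation}
On the other hand, Eq.~(\ref{close}) gives
\begin{equation}
2\,\text{Re}\,h(-i\kappa)\ge\|G\psi-\psi_\kappa(T)\|^2\ge s^2/4 .
\end{equation}
Together with Eq.~(\ref{omega}), these imply $\sqrt\Err\ge\rho s^2\kappa/(96\pi V_0)$. Inserting the two possible values of $\kappa$, we find
\begin{equation}\label{lowE}
\Err\ge\min\bigg\{\Big(\frac{\rho s^2}{96\pi}\Big)^2,\ \Big(\frac{\rho s^4}{192\pi}\,\frac{\Gamma}{V_0}\Big)^{2/3}\bigg\}
\end{equation}
for every pulse shape, laser power and duration.

\emph{Globally driven case}. Suppose instead that $H_c(t)=H_t(t)$, with all three levels driven in any way. This covers the echoed and co-driven gates of Refs.~\cite{mitra,bataille,jia}. The singlet $\psi_*=(|01\rangle-|10\rangle)/\sqrt2$ stays antisymmetric and never overlaps $|rr\rangle$, which proves (a). It evolves by $K\otimes K$, where $K$ is the propagator of an isolated atom. Its final squared norm is at least $1-\Err$ and equals the determinant of the matrix $\langle k|K^\dagger K|l\rangle$, $k,l\in\{0,1\}$. Both eigenvalues of this matrix are at most $1$, so both are at least $1-\Err$, which proves (b). The derivation of Eq.~(\ref{lowE}) used only (a) and (b), so the bound holds here as well.

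The exponent $2/3$ is that of the original blockade gate, which balances errors of order $\Gamma/\Omega_0$ and $\Omega_0^2/V^2$~\cite{rmp}. For a calibrated $V$ it can be raised to $1$~\cite{cole}. Equation~(\ref{lowE}) shows that any fixed relative uncertainty in $V$ brings it back to $2/3$ in both families. The sequence~(\ref{seq}) escapes the bound because it drives both qubit levels and treats the two atoms differently. The exponent $1$ in Eq.~(\ref{main}) cannot be improved for the $\pi$ CPG: even with known $V$, preparing a maximally entangled state costs a decay error of at least $(1+\pi/2)\Gamma/V$ to leading order~\cite{ddp} (see also Ref.~\cite{wesenberg}).

The scheme rests on the three-level model, on errors that stay constant during a gate, on addressing without crosstalk, and on an accurate laser phase jump. Changes of $V$ due to motion within one gate are not covered. A slower qubit drive lengthens $T$ but adds no decay term to Eq.~(\ref{dist}).

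The constants in Eq.~(\ref{eta}) are far from sharp. For moderate accuracy one can use $w=\Omega_m\,\text{sech}(t/\sigma)$ and $d=D-\Delta_m\tanh(t/\sigma)$, with $D=\delta$ or $\delta-V$ and no light shift. The transition probability of the untruncated pulse is known exactly~\cite{dk}:
\begin{equation}
P=\frac{\cosh(\pi\sigma\Delta_m)-\cos\big(\pi\sigma\sqrt{\Omega_m^2-\Delta_m^2}\big)}{\cosh(\pi\sigma\Delta_m)+\cosh(\pi\sigma D)} .
\end{equation}
Cutting the pulse at $|t|=\tau/2$ changes an amplitude by at most the omitted area of $w/2$. For $\Omega_m\ge\Delta_m$, the failure amplitude is therefore at most
\begin{equation}
2e^{-\pi\sigma\left||D|-\Delta_m\right|/2}+2\Omega_m\sigma e^{-\tau/(2\sigma)} .
\end{equation}
Take $\sigma=50$~ns, $\tau=1.2~\mu$s and $\Delta_m=2\pi\times20$~MHz on all transitions. Then $\eta<4\times10^{-4}$ for $\Omega_m=2\pi\times(25\pm5)$~MHz, $|\delta|\le2\pi\times2$~MHz and every $|V|\ge2\pi\times40$~MHz. The worst-case coherent error of the two-qubit CPG is below $1.3\times10^{-4}$ on this entire range, with $T=24~\mu$s. However, a Rydberg lifetime of $100~\mu$s would add a decay error of nearly ten percent. The advantage proved above is asymptotic, and we do not claim a lower total error than short optimized pulses at present lifetimes. Whether the double logarithm in Eq.~(\ref{time}) and the logarithms in Eq.~(\ref{main}) can be removed remains open.

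In conclusion, we have constructed a multi-target arbitrary-phase CPG in which the unknown phases from laser errors and finite blockade cancel exactly. Its coherent error vanishes uniformly on a fixed parameter window, in a time that is optimal for two qubits up to a double logarithm. With an uncertain RRI, its total error scales as $\Gamma/V_0$ up to logarithms, whereas single-transition and globally driven gates cannot do better than order $(\Gamma/V_0)^{2/3}$.

\end{document}
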